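\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\V}{\mathbf{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nov}{\Q(\!(q^{\R})\!)}
\newcommand{\MC}{\mathrm{MC}^{\Sigma}}
\newcommand{\uMC}{\smash{\widetilde{\mathrm{MC}}}^{\Sigma}}
\newcommand{\HM}{H^{\Sigma}}
\newcommand{\Mag}{\mathsf{Mag}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[Magnitude homology categorifies magnitude]
{A short proof that magnitude homology categorifies magnitude}
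\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leinster and Shulman proved that the magnitude of an enriched category is the
Euler characteristic of its magnitude homology, subject to a convergence
hypothesis and two homotopical hypotheses. We give a short proof, based on the
fact that in a semicartesian enrichment the identities split off from the
hom-objects. The inductive analysis of degenerate chains is replaced by one use
of the distributive law, and both homotopical hypotheses turn out to be
unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The magnitude of an enriched category $X$ with finitely many objects is a number
extracted from the sizes of its hom-objects~\cite{Lei08,Lei13}: arrange those
sizes in a matrix $Z_X$, invert it, and add up the entries.

For an ordinary finite category there is a simple reason why this should be an
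Euler characteristic. The matrix $Z_X-1$ counts nonidentity morphisms, so the
entries of $(Z_X-1)^n$ count nondegenerate $n$-simplices in the nerve. If there
are only finitely many nondegenerate simplices altogether, the expansion
\[
  Z_X^{-1}=\sum_n(-1)^n(Z_X-1)^n
\]
exhibits the magnitude as their alternating count.
See~\cite[Proposition~2.11]{Lei08} and~\cite[\S2]{BL08}; for posets the idea goes
back to Philip Hall.

Hepworth and Willerton~\cite{HW17} found a homology theory of graphs whose graded
Euler characteristic is magnitude. Leinster and Shulman~\cite{LS21} extended it
to categories enriched in a semicartesian monoidal category $\V$, with
coefficients given by a strong monoidal functor $\Sigma$ from $\V$ to an abelian
category $\A$. Their main theorem~\cite[Theorem~7.14]{LS21} recovers magnitude
from this homology.

In that generality there are no simplices to count, and most of their proof goes
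into finding the rank of the normalized chains. They construct a latching object
by a recursion of pushouts, prove that its map to the unnormalized chains is a
cofibration, identify it with the degenerate subobject, derive a recurrence for
its rank, and solve the recurrence~\cite[Lemmas~7.6--7.8 and Theorem~7.9]{LS21}.
For this purpose they assume that $\A$ is \emph{Quillen monoidal} and that
$\Sigma X$ is \emph{cofibrant}. These conditions consist of a pushout product
axiom and several projectivity requirements.

The point of this note is that none of those steps is needed, and neither are the
two assumptions. Since the unit $\one$ of $\V$ is terminal, the identity
$\one\to X(x,x)$ has a retraction. Each hom-object of $\Sigma X$ is therefore the
direct sum of an ``identity part'' and a ``nonidentity part''. On multiplying
out, the degenerate chains become a visible direct summand, and the counting
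argument above applies as it stands. The whole proof consists of
Lemma~\ref{lem:split} and the two telescoping sums in Theorem~\ref{thm:main}. It
uses the definitions of~\cite{LS21} but none of its results.

The ingredients have precedents. Splitting an augmented algebra into its unit and
its augmentation ideal is the classical way to normalize the bar
construction~\cite[Chapter~X]{CE56}, and Lemma~\ref{lem:split} is a many-object
version of this. The closest result we know for magnitude homology is
Roff's~\cite[Lemma~3.4]{Rof23}, which describes the normalized chains when every
$X(x,x)$ is the unit. Asao~\cite[\S3]{Asa23} carries out the count of
nondegenerate paths for categories enriched in filtered sets. The geometric
series is the one used in~\cite{BL08,LS21}, and the passage from chains to
homology is the usual Euler--Poincar\'e argument. Our contribution is the
observation that the splitting proves the general theorem.

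Section~\ref{sec:defs} collects the definitions. We split the chains in
Section~\ref{sec:split} and deduce the theorem in Section~\ref{sec:main}. The
remaining sections are not needed for the proof: Section~\ref{sec:hyp} examines
the hypotheses, and Section~\ref{sec:open} poses two questions.

\section{Magnitude, ranks and magnitude homology}
\label{sec:defs}

The definitions in this section are those of~\cite{LS21}. Rings are commutative
and topological rings are Hausdorff.

\begin{defn}
Let $\A$ be a monoidal abelian category and $\kk$ an ordered ring. A \textbf{rank
function} assigns an element $\rk A\in\kk$ to certain objects $A$ of $\A$, called
\textbf{finite}. We require that $\rk 0=0$, and that in any short exact sequence
$0\to A\to B\to C\to 0$, the object $B$ is finite exactly when $A$ and $C$ are,
with $\rk B=\rk A+\rk C$. The rank function is \textbf{positive} if all its
values are $\ge0$. It is \textbf{multiplicative} if $\rk\one=1$ and, for finite
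$A$ and $B$, the object $A\otimes B$ is finite of rank $\rk A\cdot\rk B$.
\end{defn}

Thus rank is invariant under isomorphism and additive over finite direct sums,
and every subquotient of a finite object is finite.

\begin{defn}
Suppose that $\kk$ is an ordered topological ring. The \textbf{Euler
characteristic} of a sequence $A_*=(A_n)_{n\ge0}$ of finite objects is
\[
  \chi(A_*)=\sum_{n\ge0}(-1)^n\rk A_n,
\]
provided that the series converges. It \textbf{converges absolutely} if
$\sum_n|\rk A_n|$ converges.
\end{defn}

To work with absolute convergence one needs the order and the topology to be
related. The term \textbf{ordered topological ring} is not defined
in~\cite{LS21}, and we understand it to include the \textbf{comparison test}:
\begin{equation}\label{eq:comparison}
  \text{if $0\le a_n\le c_n$ and $\textstyle\sum_n c_n$ converges, then
  $\textstyle\sum_n a_n$ converges.}
\end{equation}
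This property is used without comment in the proofs of Theorems~6.17 and~7.14
of~\cite{LS21}, and the latter theorem is false if it is simply omitted
(Example~\ref{eg:incomplete}). In the situation of~\eqref{eq:comparison} we have
$a_n\to0$. Also $\sum_n(-1)^na_n$ converges, by the test applied to the even and
odd terms separately.

\begin{assume}\label{assume}
We fix the following data.
\begin{itemize}
\item A symmetric monoidal category $\V$ that is \textbf{semicartesian}, meaning
  that its unit $\one$ is terminal.
\item A closed symmetric monoidal abelian category $\A$, and a strong symmetric
  monoidal functor $\Sigma\colon\V\to\A$.
\item A positive multiplicative rank function on $\A$ with values in an ordered
  topological ring $\kk$, for which every $\Sigma V$ is finite.
\item A $\V$-category $X$ with finitely many objects.
\end{itemize}
\end{assume}

Closedness ensures that $\otimes$ distributes over direct sums in $\A$. For a
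square matrix $M$, let $\sigma(M)$ denote the sum of its entries.

\begin{defn}
Let $Z_X$ be the matrix with entries $Z_X(x,y)=\rk\Sigma X(x,y)$. If it is
invertible over $\kk$, then $X$ \textbf{has M\"obius inversion} and its
\textbf{magnitude} is $\Mag(X)=\sigma(Z_X^{-1})$.
\end{defn}

\begin{defn}
The \textbf{unnormalized magnitude chains} of $X$ are the objects
\[
  \uMC_n(X)=\bigoplus_{x_0,\dots,x_n}
  \Sigma X(x_0,x_1)\otimes\cdots\otimes\Sigma X(x_{n-1},x_n),
\]
an empty tensor product being $\one$. They form a simplicial object. The inner
faces compose adjacent factors, and the outer faces remove the first or last
factor using its map to $\Sigma\one\cong\one$. For $0\le i<n$, the degeneracy
$s_i\colon\uMC_{n-1}(X)\to\uMC_n(X)$ repeats the index $x_i$ and inserts the
identity
\[
  \eta_{x_i}\colon\one\cong\Sigma\one\longrightarrow\Sigma X(x_i,x_i).
\]
The \textbf{magnitude complex} is
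\[
  \MC_n(X)=\uMC_n(X)\Big/\sum_{0\le i<n}\im(s_i),
\]
with differential $d_n\colon\MC_n(X)\to\MC_{n-1}(X)$ induced by the alternating
sum of the faces, and $d_0=0$. Its homology $\HM_*(X)$ is the \textbf{magnitude
homology} of $X$.
\end{defn}

The formula for the differential will play no part in what follows.

\begin{eg}\label{eg:cat}
For finite categories, $\V$ is the category of finite sets, $\Sigma$ is the free
abelian group functor, and $\rk$ is the usual rank, with values in the discrete
ring $\Z$.
\end{eg}

\begin{eg}\label{eg:met}
For metric spaces, $\V=([0,\infty),\ge,+)$ and $X(x,y)=d(x,y)$. The category $\A$
consists of $\R$-graded abelian groups, and $\Sigma\ell$ is a copy of $\Z$ in
grade $\ell$, with nonidentity morphisms sent to zero. The ring $\kk$ is the
Novikov field $\Nov$ of formal sums $a=\sum_{\ell\in\R}a_\ell q^\ell$ with
rational coefficients and only finitely many nonzero terms below any given
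exponent. We put $\rk A=\sum_\ell\rk(A_\ell)q^\ell$ whenever this lies in $\kk$.

Write $\nu(a)$ for the least exponent occurring in $a$, with $\nu(0)=\infty$. A
nonzero $a$ is positive when $a_{\nu(a)}>0$. A series converges exactly when the
values of $\nu$ on its terms tend to $\infty$, and it is then summed
coefficientwise. The comparison test holds because $0\le a\le c$ implies
$\nu(a)\ge\nu(c)$.
\end{eg}

\section{Splitting off the identities}
\label{sec:split}

Applying $\Sigma$ to the unique map $X(x,x)\to\one$ gives a map
$\varepsilon_x\colon\Sigma X(x,x)\to\one$. The composite $\one\to X(x,x)\to\one$
in $\V$ is the identity, because $\one$ is terminal. Hence
$\varepsilon_x\eta_x=1$. So if we define
\[
  U(x,y)=\begin{cases}\one&x=y\\ 0&x\ne y,\end{cases}
  \qquad\qquad
  R(x,y)=\begin{cases}\ker\varepsilon_x&x=y\\ \Sigma X(x,y)&x\ne y,\end{cases}
\]
then for all $x$ and $y$ we have
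\begin{equation}\label{eq:split}
  \Sigma X(x,y)\cong U(x,y)\oplus R(x,y),
\end{equation}
where the inclusion of $U(x,x)$ is $\eta_x$. In particular $R(x,y)$ is finite,
and its rank is the $(x,y)$-entry of the matrix
\[
  N=Z_X-1.
\]

\begin{lem}\label{lem:split}
For each $n\ge0$ there is an isomorphism in $\A$
\begin{equation}\label{eq:chains}
  \MC_n(X)\cong\bigoplus_{x_0,\dots,x_n}
  R(x_0,x_1)\otimes\cdots\otimes R(x_{n-1},x_n).
\end{equation}
Consequently $\MC_n(X)$ is finite, the entries of $N^n$ are nonnegative, and
\[
  \rk\MC_n(X)=\sigma(N^n).
\]
\end{lem}

\begin{proof}
Substitute~\eqref{eq:split} into every tensor factor and multiply out:
\[
  \uMC_n(X)\cong\bigoplus_{W_0,\dots,W_{n-1}\in\{U,R\}}\;
  \bigoplus_{x_0,\dots,x_n}
  W_0(x_0,x_1)\otimes\cdots\otimes W_{n-1}(x_{n-1},x_n).
\]
The object $U(x_i,x_{i+1})$ is zero unless $x_i=x_{i+1}$, in which case it is
$\one$, included by $\eta_{x_i}$. So by its definition, and up to unit
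isomorphisms, $s_i$ is the inclusion into $\uMC_n(X)$ of
\[
  \bigoplus_{x_0,\dots,x_n}\Sigma X(x_0,x_1)\otimes\cdots\otimes
  U(x_i,x_{i+1})\otimes\cdots\otimes\Sigma X(x_{n-1},x_n).
\]
This is the sum of the summands with $W_i=U$. Quotienting by the images of all
the $s_i$ therefore deletes exactly the summands in which some $W_i$ is $U$, and
leaves~\eqref{eq:chains}.

By additivity and multiplicativity of rank, the part of~\eqref{eq:chains} with
$x_0=x$ and $x_n=y$ is finite, of rank
\[
  \sum_{\substack{x_0,\dots,x_n\\ x_0=x,\ x_n=y}}
  N(x_0,x_1)\cdots N(x_{n-1},x_n)=N^n(x,y).
\]
Being a rank, this is nonnegative. Summing over $x$ and $y$ gives the last
formula.
\end{proof}

\begin{eg}
In Example~\ref{eg:cat}, $R(x,x)$ is the augmentation ideal of the monoid ring of
$X(x,x)$, with one basis element $f-1_x$ for each nonidentity endomorphism $f$.
In Example~\ref{eg:met} we have $R(x,x)=0$, and~\eqref{eq:chains} is the free
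graded group on tuples of points with no two consecutive entries equal.
\end{eg}

\section{Magnitude as an Euler characteristic}
\label{sec:main}

The following is~\cite[Theorem~7.14]{LS21}, without the requirements that $\A$ be
Quillen monoidal and $\Sigma X$ cofibrant.

\begin{thm}\label{thm:main}
Under Assumption~\ref{assume}, suppose that $\chi(\MC_*(X))$ converges
absolutely. Then $X$ has M\"obius inversion, $\chi(\HM_*(X))$ converges
absolutely, and
\[
  \Mag(X)=\chi(\MC_*(X))=\chi(\HM_*(X)).
\]
\end{thm}

\begin{proof}
Let $c_n$ be the rank of $\MC_n(X)$, and let $b_n$ and $h_n$ be the ranks of its
subquotients $\im(d_n)$ and $\HM_n(X)$. The filtration
$\im(d_{n+1})\subseteq\ker(d_n)\subseteq\MC_n(X)$ gives
\[
  c_n=b_{n+1}+h_n+b_n,
\]
and Lemma~\ref{lem:split} gives $c_n=\sigma(N^n)$. All terms in these two sums
are nonnegative, so
\begin{equation}\label{eq:bounds}
  \text{$b_n$, $h_n$ and every entry of $N^n$ lie between $0$ and $c_n$.}
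\end{equation}
Put $S_m=\sum_{n<m}(-N)^n$. Since $Z_X=1+N$ and $b_0=0$, we have two telescoping
sums:
\begin{align}
  Z_XS_m=S_mZ_X&=1-(-N)^m,\label{eq:tel1}\\
  \sigma(S_m)=\sum_{n<m}(-1)^nc_n&=\sum_{n<m}(-1)^nh_n-(-1)^mb_m.\label{eq:tel2}
\end{align}
By hypothesis $\sum_nc_n$ converges. By~\eqref{eq:bounds} and the comparison
test, $\sum_nh_n$ converges, $b_m\to0$, $N^m\to0$, and $S_m$ converges entrywise
to some matrix $S$. Now let $m\to\infty$. Equation~\eqref{eq:tel1} shows that $S$
is inverse to $Z_X$, and~\eqref{eq:tel2} becomes
$\Mag(X)=\chi(\MC_*(X))=\chi(\HM_*(X))$.
\end{proof}

The statement for metric spaces~\cite[Corollary~7.15]{LS21} follows at once. A
\textbf{quasi-metric space} satisfies all the axioms of a metric space except
perhaps symmetry. In the setting of Example~\ref{eg:met}, write $H_{n,\ell}(X)$
for the part of $\HM_n(X)$ in grade $\ell$.

\begin{cor}
Every finite quasi-metric space $X$ has M\"obius inversion over $\Nov$, and
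\[
  \Mag(X)=\sum_{n\ge0}(-1)^n\sum_{\ell}\rk H_{n,\ell}(X)\,q^\ell
  =\sum_\ell\Big(\sum_{n\ge0}(-1)^n\rk H_{n,\ell}(X)\Big)q^\ell.
\]
\end{cor}

\begin{proof}
Choose $\delta>0$ with $d(x,y)\ge\delta$ whenever $x\ne y$. The matrix $N$ has
zeros on the diagonal and entries $q^{d(x,y)}$ elsewhere, so
$\nu(\sigma(N^n))\ge n\delta$. Hence $\sum_n\rk\MC_n(X)$ converges, and
Theorem~\ref{thm:main} gives the first equality. The second holds because
convergent series are summed coefficientwise.
\end{proof}

\section{The role of the hypotheses}
\label{sec:hyp}

Removing the homotopical hypotheses does enlarge the scope of the theorem.

\begin{eg}
Let $G$ be a group of prime order $p$. Take $\V$ to be finite $G$-sets, $\A$ to
be representations of $G$ over $\mathbb{F}_p$, $\Sigma$ to be the permutation
representation, and $\rk$ to be dimension. The unit of $\A$ is not projective,
whereas a Quillen monoidal category is required to have a projective unit.
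So~\cite[Theorem~7.14]{LS21} does not apply. Theorem~\ref{thm:main} applies to
every $X$ whose nerve, forgetting the action, has finitely many nondegenerate
simplices.
\end{eg}

\begin{rmk}\label{rmk:aug}
Asao and Ivanov~\cite{AI24} observe that magnitude homology can be defined
without assuming $\V$ semicartesian, provided that $X$ is \emph{augmented}: that
is, equipped with a $\V$-functor to the one-object $\V$-category with hom-object
$\one$. Such a functor preserves identities, so it supplies maps $\varepsilon_x$
with $\varepsilon_x\eta_x=1$. Our proof used terminality only to produce these
maps. Hence Theorem~\ref{thm:main} holds for augmented $\V$-categories too.
\end{rmk}

On the other hand, the comparison test cannot just be discarded, either here or
in~\cite{LS21}.

\begin{eg}\label{eg:incomplete}
Restrict Example~\ref{eg:met} to $\V=\N$ and $\N$-graded abelian groups, where
the homotopical hypotheses of~\cite{LS21} hold just as they do for real gradings.
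Call a graded group finite when its rank is a polynomial, and take
\[
  \kk=\Z[q,(1-4q^2)^{-1}],
\]
with the order and topology inherited from $\Nov$. Let $X$ consist of three
points at mutual distance $1$. Then $\rk\MC_n(X)=3(2q)^n$, and both series
$\sum_n3(\pm2q)^n=3/(1\mp2q)$ converge in $\kk$. But
$\det Z_X=(1+2q)(1-q)^2$ is not a unit, since it is killed by the homomorphism
$\kk\to\Q$ with $q\mapsto1$. So $X$ does not have M\"obius inversion over $\kk$.
\end{eg}

For an order topology, invertibility is the only thing that can go wrong, and
over a field it does not. Say that $\kk$ satisfies the \textbf{squeeze rule} if
$0\le a_n\le c_n$ and $c_n\to0$ imply $a_n\to0$. This holds whenever $\kk$ is
totally ordered and has the order topology, whether or not it is complete.

\begin{thm}
In Assumption~\ref{assume}, replace the comparison test by the squeeze rule.
Suppose that $\rk\MC_n(X)\to0$, and that either $\kk$ is a field or $Z_X$ is
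invertible. Then $X$ has M\"obius inversion, and both $\chi(\MC_*(X))$ and
$\chi(\HM_*(X))$ converge to $\Mag(X)$.
\end{thm}

\begin{proof}
No topology was used in proving~\eqref{eq:bounds}--\eqref{eq:tel2}.
By~\eqref{eq:bounds}, $N^m\to0$ and $b_m\to0$. By~\eqref{eq:tel1},
$\det Z_X\cdot\det S_m\to1$, so if $\kk$ is a field then $\det Z_X\neq0$. Thus
$Z_X$ is invertible in either case, and $S_m=Z_X^{-1}(1-(-N)^m)\to Z_X^{-1}$. Now
let $m\to\infty$ in~\eqref{eq:tel2}.
\end{proof}

\section{Open problems}
\label{sec:open}

The argument above leaves the following questions untouched.
\begin{enumerate}
\item Convergence of $\chi(\HM_*(X))$ alone does not imply that it equals the
  magnitude. A finite group $G$, viewed as a one-object category, has magnitude
  $1/|G|$ over $\Q$, while its homology has Euler characteristic $1$. Which
  further conditions, weaker than convergence at the level of chains, force the
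  two to agree?
\item Leinster and Shulman ask whether their theorem extends beyond semicartesian
  enrichment~\cite[\S8]{LS21}, and Remark~\ref{rmk:aug} does this for augmented
  categories. Is there an equally short argument that also covers their
  motivating example, the formula of Chuang, King and Leinster~\cite{CKL16} for
  algebras of finite global dimension?
\end{enumerate}

\end{document}
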